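\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Lim}{\mathit{Lim}}
\newcommand{\Stat}{\mathit{Stat}}

\title{Layered Words, but Not Constructible Words,\\ Characterize Rational Languages of Scattered Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Automata on linear orderings read words whose positions form an arbitrary linear ordering. Braipson and Clara recently stated that a rational language of scattered words is determined by its constructible words, which are built from letters by concatenation and by powers with exponent $\pm\omega$ or $\pm\omega_1$. We show that this statement is false, so that no proof of it can be given: two automata with three and six states refute it. We then give a short proof of a corrected statement, valid for all automata and all scattered words. The correction replaces the powers by products of length $\omega_n$ in which each factor depends only on the cofinality of its index. No bound on $n$ is sufficient. The proof does not use factorization forests, and it also shows that equivalence of automata on scattered words is decidable.
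\end{abstract}

\section{Introduction}

The automata on linear orderings of Bruy\`ere and Carton~\cite{BC07} give a common setting for finite, infinite and transfinite words. Most of the words that they read have no finite description. It is therefore natural to look for a family of finitely described words that suffices to compare any two automata. For $\omega$-regular languages, the ultimately periodic words form such a family~\cite{CNP}.

For scattered words of arbitrary cardinality, Braipson and Clara~\cite{BrCl} propose the family of \emph{constructible} words. Their main theorem asserts that two automata that agree on constructible words agree on all scattered words. Our aim was to simplify its proof. This cannot be done for the statement as it stands, because \emph{the statement is false} (Theorem~\ref{thm:false}). We prove instead that it becomes true once the powers are replaced by a more general operator, the \emph{layered power} (Theorem~\ref{thm:main}). The resulting \emph{layered words} still have a finite notation. They reach every cardinality $\aleph_n$ with $n\in\N$, which is unavoidable (Proposition~\ref{prop:sharp}). The same proof decides equivalence of automata on scattered words, a question raised in the conclusion of~\cite{BrCl}.

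In outline, we cut a long well-ordered product into blocks by a Ramsey argument. The blocks at limit indices cannot all be made alike, but the automaton only sees which kinds of them occur stationarily often. We list these kinds in order of first appearance, and build a new word in which the $k$-th kind occupies the indices of cofinality $\omega_k$. Apart from textbook facts on ordinals, the only external result needed is Hausdorff's description of scattered orderings. In particular, we use neither Colcombet's factorization theorem~\cite{Col} nor Carton's emptiness test~\cite{Car}, on which the argument of~\cite{BrCl} rests, and we use no result of~\cite{BrCl}.

Several ingredients come from earlier work. The equivalence relation on words is that of~\cite{BrCl}, where it is taken from B\"uchi~\cite{Bu62} and from Carton and Rispal~\cite{CR}. We also follow~\cite{BrCl} in deducing the characterization from the existence of a representative in each class. Combining Ramsey's theorem with an induction on scattered orderings goes back to L\"auchli and Leonard~\cite{LL}. Lemma~\ref{lem:ramsey} is Shelah's additive Ramsey theorem~\cite[Theorem~1.1]{She}, with its usual proof and some bookkeeping at limits. Recording the behaviors that occur stationarily often is the method of B\"uchi~\cite{Bu73} and Shelah~\cite{She} for the monadic theory of $\omega_1$; see also Neeman~\cite{Nee}. Proposition~\ref{prop:sharp} adapts the well-known monadic definability of the cofinalities $\omega_n$. For countable words the statement of~\cite{BrCl} is correct and, as noted there, follows from~\cite{Car} and closure under complementation~\cite{RC}. That closure fails when all ordinals are allowed~\cite{Woj}. To our knowledge, the refutation, the layered power and the decidability result are new.

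Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:words} gives the counterexample and defines layered words. Section~\ref{sec:equiv} computes the equivalence classes of certain well-ordered products. Section~\ref{sec:main} proves the corrected theorem.

\section{Preliminary Notions}\label{sec:prelim}

As in~\cite{BrCl}, we assume the axiom of choice.

\subsection{Orderings, Cuts and Words}

A \emph{cut} of a linear ordering $J$ splits it into an initial and a final segment, either of which may be empty. The cuts form a complete linear ordering. The reverse of $J$ is written $-J$. An ordering is \emph{scattered} if $\mathbb{Q}$ does not embed in it.

\begin{theorem}[Hausdorff~\cite{Hau}; see {\cite[Chapter~5]{Ros}}]\label{thm:hausdorff}
The scattered orderings form the least class of order types that contains $0$ and $1$ and is closed under sums indexed by ordinals and by reverse ordinals.
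\end{theorem}

A \emph{word} of \emph{length} $J$ is a map from $J$ to a finite alphabet $\Sigma$, considered up to isomorphism. It is scattered, or well-ordered, if $J$ is. We write $\prod_{j\in J}w_j$ for the concatenation of the \emph{blocks} $w_j$ along $J$, and $w^J$ when all blocks equal $w$. For a sequence of words indexed by ordinals, $w_{[i,j]}$ stands for $\prod_{i\le l\le j}w_l$.

\subsection{Clubs and Stationary Sets}

Limit ordinals are non-zero, and \emph{non-limit} means zero or successor. We write $\cf$ for cofinality, and $\omega_0=\omega$. Let $\lambda$ be a limit ordinal. A \emph{limit point} of $X\subseteq\lambda$ is a limit ordinal $\delta<\lambda$ such that $X\cap\delta$ is unbounded in $\delta$. A \emph{club} of $\lambda$ is an unbounded subset that contains its limit points. A subset of $\lambda$ is \emph{stationary} if it meets every club. We use the following standard facts~\cite[Chapters~3 and~8]{Jech}.
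\begin{itemize}
\item[(F1)] There is a continuous, strictly increasing, cofinal map $\cf\lambda\to\lambda$ that sends non-limit ordinals to successors. Its range is a club whose elements have cofinality less than $\cf\lambda$. In particular, if $\cf\lambda=\omega$, no set of limit ordinals is stationary in $\lambda$.
\item[(F2)] If $\cf\lambda>\omega$, the limit points of an unbounded set form a club, and a finite intersection of clubs is a club. If $\lambda$ is moreover regular, the fixed points of a continuous, strictly increasing map $\lambda\to\lambda$ form a club.
\item[(F3)] If $\omega_k<\cf\lambda$, the ordinals of cofinality $\omega_k$ are stationary in $\lambda$.
\item[(F4)] The ordinal $\omega_1$ can be partitioned into two stationary sets.
\end{itemize}

\subsection{Automata on Linear Orderings}

An \emph{automaton}~\cite{BC07} has a finite set $Q$ of states, some initial and some final. Its transitions are \emph{successor} transitions $(p,\sigma,q)$, \emph{left-limit} transitions $P\to q$ and \emph{right-limit} transitions $q\to P$, where $p,q\in Q$, $\sigma\in\Sigma$ and $P\subseteq Q$. A \emph{path} on a word is a map $\pi$ from its cuts to $Q$ with the following properties.
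\begin{itemize}
\item If the cuts $c<c'$ enclose a single letter $\sigma$, then $(\pi(c),\sigma,\pi(c'))$ is a transition.
\item If $c$ is not the first cut and has no predecessor, then $P\to\pi(c)$ is a transition, where $P$ is the set of states that occur arbitrarily close to $c$ on its left.
\item If $c$ is not the last cut and has no successor, then $\pi(c)\to P$ is a transition, where $P$ is the set of states that occur arbitrarily close to $c$ on its right.
\end{itemize}
The \emph{profile} of $\pi$ is the triple $(p,R,q)$ formed by its first state, its range and its last state. A \emph{run} is a path from an initial to a final state. A word is \emph{accepted} if it has a run. We write $L(\A)$ for the class of scattered words accepted by $\A$, and call such classes \emph{rational}.

A path in a disjoint union of automata stays in one component. Indeed, the component is the same at consecutive cuts and is constant near each cut, and the ordering of cuts is complete. Hence the disjoint union accepts the union of the languages.

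\begin{example}\label{ex:club}
For $\Gamma\subseteq\Sigma$, let $\C_\Gamma$ have initial states $0$ and $1$, a final state $f$, and the transitions
\begin{gather*}
(0,\sigma,q)\ \text{ and }\ (1,\gamma,q)\qquad\text{for all }\sigma\in\Sigma,\ \gamma\in\Gamma,\ q\in\{0,1\},\\
\{0\}\to0,\quad\{0\}\to1,\quad\{1\}\to1,\quad\{0,1\}\to1,\quad\{1\}\to f,\quad\{0,1\}\to f.
\end{gather*}
Then \emph{$\C_\Gamma$ accepts a word if and only if its length is a limit ordinal $\lambda$ and some club of $\lambda$ carries only letters of $\Gamma$.}

To see this, note that there is no right-limit transition. In an accepted word, every cut except the last thus has a successor, so the word is well-ordered. The state $f$ can only be entered by a limit transition and cannot be left. Hence the length is a limit ordinal $\lambda$, and $f$ occurs only at the last cut. A run is therefore described by the set $X\subseteq\lambda$ of positions read from state $1$. The successor transitions say exactly that $X$ carries letters of $\Gamma$. The limit transitions into $0$ and $1$ say exactly that $X$ contains its limit points. Those into $f$ say exactly that $X$ is unbounded.
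\end{example}

\section{Constructible Words and Layered Words}\label{sec:words}

\subsection{A Counterexample}

The \emph{constructible} words of~\cite{BrCl} form the least set that contains the letters and the empty word, and is closed under binary concatenation and under $u\mapsto u^\omega,u^{-\omega},u^{\omega_1},u^{-\omega_1}$.

\begin{theorem}\label{thm:false}
Over $\Sigma=\{a,b\}$, let $\A_1=\C_{\{a,b\}}$ and let $\A_2$ be the disjoint union of $\C_{\{a\}}$ and $\C_{\{b\}}$. These automata accept the same constructible words, but $L(\A_1)\ne L(\A_2)$.
\end{theorem}
\begin{proof}
By Example~\ref{ex:club}, $\A_1$ accepts the words whose length is a limit ordinal, and $\A_2$ accepts those among them that are constant on a club. Partition $\omega_1$ into two stationary sets by (F4), and write $a$ on the first and $b$ on the second. This word is accepted by $\A_1$ but not by $\A_2$.

Every non-empty constructible word either has a last letter or has the form $xy^\kappa$, with $y$ non-empty and $\kappa\in\{\omega,\omega_1\}$. This follows by induction on its construction: the property passes from a non-empty suffix to the whole word, and $u$ is a suffix of $u^{-\omega}$ and of $u^{-\omega_1}$.

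Now let $w$ be a constructible word accepted by $\A_1$. It has no last letter, so $w=xy^\kappa$ as above. The lengths of $x$ and $y$ are ordinals $\xi$ and $\eta>0$. The positions $\xi+\eta\cdot i$, for $i<\kappa$, form a club of the length of $w$, and each carries the first letter of $y$. Hence $\A_2$ accepts $w$.
\end{proof}

\begin{remark}\label{rem:gap}
This contradicts both theorems of~\cite[Section~5.2]{BrCl}, since the first implies the second. The faulty step is in Case~2 of the proof of the first, and recurs in Cases~3 and~4. There, a cofinal sequence $(c_i)_{i<\xi}$ is chosen in a Ramsey-homogeneous set of cuts, and the factor that it spans is identified with the product of the factors between $c_i$ and $c_{i+1}$. For each limit $\delta<\xi$, this omits the letters between $\sup_{i<\delta}c_i$ and $c_\delta$. One cannot always choose the sequence continuous. In our example, the automata detect the first letter of a factor, so the cuts of an unbounded homogeneous set all precede the same letter. Such a set contains no club.
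\end{remark}

\subsection{Layered Words}

The omitted factors suggest an operator that takes separate arguments for limit indices.

\begin{definition}\label{def:layered}
Let $n\in\N$ and let $v,u_0,\dots,u_{n-1}$ be words. For $i<\omega_n$, put
\[
z_i=\begin{cases}v&\text{if $i$ is non-limit,}\\ u_k&\text{if }\cf i=\omega_k.\end{cases}
\]
The \emph{layered power} $\langle v;u_0,\dots,u_{n-1}\rangle$ is $\prod_{i\in\omega_n}z_i$, and the \emph{reverse layered power} is $\prod_{i\in-\omega_n}z_i$. The \emph{layered words} form the least set that contains the letters and the empty word, and is closed under binary concatenation and these two families of operators.
\end{definition}

Layered words are scattered and are denoted by finite terms. We have $\langle v\rangle=v^\omega$, $\langle v;v\rangle=v^{\omega_1}$ and $\langle v;u\rangle=v^\omega(uv^\omega)^{\omega_1}$. The constructible words are thus exactly the layered words that can be written with $n\le1$. The next proposition, which is not used later, shows that every family that characterizes rational languages over all alphabets must reach each $\aleph_n$.

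\begin{proposition}\label{prop:sharp}
For each $n\in\N$, there are two distinct rational languages that contain the same words of cardinality less than $\aleph_n$.
\end{proposition}
\begin{proof}
Let $\Sigma=\{a,b_0,\dots,b_n\}$. Let $W$ be the class of well-ordered words and $W'$ the class of those without $b_n$. Both are accepted by one-state automata. A \emph{fault} of a well-ordered word is a position $\delta$ carrying some $b_k$ such that either $\delta$ is non-limit, or $k\ge1$ and some club of $\delta$ carries no $b_{k-1}$. The words of $W$ that omit $b_n$ or have a fault form the language
\[
L=W'\ \cup\ \bigcup_{k=0}^n\bigl(b_kW\cup W\Sigma b_kW\bigr)\ \cup\ \bigcup_{k=1}^nL(\C_{\Sigma\setminus\{b_{k-1}\}})\,b_kW.
\]
It is rational: for each term, join disjoint copies of the automata by successor transitions. By (F3), the word $\langle a;b_0,\dots,b_{n-1}\rangle\,b_n$ has no fault, so $L\ne W$.

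In a word without faults, each position $\delta$ carrying $b_k$ has cofinality at least $\omega_k$. This is clear for $k=0$. If $k\ge1$ and $\cf\delta\le\omega_{k-1}$, then by induction the club given by (F1) carries no $b_{k-1}$, so $\delta$ would be a fault. Hence every word of $W\setminus L$ has cardinality at least $\aleph_n$.
\end{proof}

\section{An Equivalence Relation on Words}\label{sec:equiv}

Fix an automaton $\A$. A \emph{type} is a subset of $Q\times2^Q\times Q$, so there are finitely many types. The type $[w]$ of a word $w$ is the set of profiles of the paths on $w$. Two words are \emph{equivalent} if they have the same type. The product
\[
st=\{(p,R\cup R',r)\mid (p,R,q)\in s\text{ and }(q,R',r)\in t\text{ for some }q\}
\]
is associative, is monotone for inclusion, and satisfies $[uv]=[u][v]$.

Let $\lambda$ be a limit ordinal and let $(w_i)_{i<\lambda}$ be non-empty words. Unfolding the definition, a path on $\prod_{i<\lambda}w_i$ consists of states $(q_i)_{i\le\lambda}$ and of a path of some profile $(q_i,R_i,q_{i+1})$ on each $w_i$, subject to one condition:
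\begin{equation}\label{eq:glue}
\{s\mid s\in R_i\text{ for unboundedly many }i<\delta\}\to q_\delta\quad\text{is a transition, for each limit }\delta\le\lambda.
\end{equation}

We call the sequence \emph{$e$-uniform} if $[w_i]=e$ for all non-limit $i$, and $[w_{[i,j]}]\subseteq[w_i]$ for all $i\le j<\lambda$. The type of its product is controlled by the following finite operation. Given a set $T$ of types, let $\Omega(e,T)$ consist of the triples $(r,U\cup P\cup\{q\},q)$ such that, for some state $p$,
\begin{itemize}
\item[(a)] $(r,U,p)\in e$, $(p,P,p)\in e$, and $P\to q$ is a transition;
\item[(b)] for each $t\in T$, there is a transition $P\to p_t$ with $(p_t,P,p)\in t$.
\end{itemize}
Note that $\Omega(e,T)$ can only shrink when $T$ grows.

\begin{lemma}\label{lem:limit}
Let $(w_i)_{i<\lambda}$ be $e$-uniform. Let $\Lim$ (resp.\ $\Stat$) be the set of types $t$ such that $\{\delta<\lambda\mid\delta\text{ is a limit and }[w_\delta]=t\}$ is non-empty (resp.\ stationary). Then
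\[
\Omega(e,\Lim)\ \subseteq\ \Bigl[\prod_{i<\lambda}w_i\Bigr]\ \subseteq\ \Omega(e,\Stat).
\]
\end{lemma}
\begin{proof}
For the first inclusion, take witnesses for (a) and (b). Read $w_0$ with profile $(r,U,p)$, each block of successor index with profile $(p,P,p)$, and each block of limit index and type $t$ with profile $(p_t,P,p)$. End in $q$. Every set in~\eqref{eq:glue} equals $P$, so this is a path, and it has the required profile.

For the second inclusion, take a path described by $(q_i)$ and $(R_i)$, and let $P\to q_\lambda$ be its last transition. Some state $p$ equals $q_i$ for unboundedly many successors $i$. Choose such a successor $m$, large enough that $R_i\subseteq P$ for all $i\ge m$, and put $U=\bigcup_{i<m}R_i$. The path has profile $(q_0,U\cup P\cup\{q_\lambda\},q_\lambda)$, and $(q_0,U,p)\in[w_{[0,m-1]}]\subseteq e$. For each $i\ge m$, there is $j\ge i$ with $q_{j+1}=p$ and $\bigcup_{i\le l\le j}R_l=P$. Therefore
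\begin{equation}\label{eq:return}
(q_i,P,p)\in[w_{[i,j]}]\subseteq[w_i].
\end{equation}
The case $i=m$ completes (a).

For (b), let $t\in\Stat$. Then $\cf\lambda>\omega$ by (F1). By (F2), the ordinals above $m$ that are limit points of $\{i\mid s\in R_i\}$ for every $s\in P$ form a club. It contains some $\delta$ with $[w_\delta]=t$. Then $P\to q_\delta$ is a transition by~\eqref{eq:glue}, and $(q_\delta,P,p)\in t$ by~\eqref{eq:return}.
\end{proof}

We now apply this to layered powers. Given a tuple of types $(e;t_0,\dots,t_{n-1})$, write $T_k=\{t_0,\dots,t_{k-1}\}$ for $k\le n$. The tuple is \emph{admissible} if the $t_k$ are distinct, $ee=e$, and
\[
t_ke=t_k\qquad\text{and}\qquad\Omega(e,T_k)\,t_k\subseteq e\qquad\text{for all }k<n.
\]
Its \emph{value} is $\Omega(e,T_n)$.

\begin{lemma}\label{lem:layered}
If the types of the non-empty words $v,u_0,\dots,u_{n-1}$ form an admissible tuple $(e;t_0,\dots,t_{n-1})$, then the type of $\langle v;u_0,\dots,u_{n-1}\rangle$ is the value of this tuple.
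\end{lemma}
\begin{proof}
Let $(z_i)_{i<\omega_n}$ be as in Definition~\ref{def:layered}. For this sequence, $\Lim=\Stat=T_n$ by (F3). By Lemma~\ref{lem:limit}, it suffices to show that $[z_{[i,j]}]\subseteq[z_i]$ for all $i\le j$. We use induction on $j$, and may assume $i<j$. Admissibility gives $[z_i]e=[z_i]$, which settles the case where $j$ is a successor.

Suppose that $\cf j=\omega_k$, and write $j=i+1+\mu$. Then $\mu\le j$ and $\cf\mu=\omega_k$. Moreover $z_{i+1+l}=z_l$ for all $l<\mu$, so $z_{[i,j]}=z_i\bigl(\prod_{l<\mu}z_l\bigr)u_k$. The sequence $(z_l)_{l<\mu}$ is $e$-uniform by the induction hypothesis, and its set $\Stat$ contains $T_k$ by (F3). Lemma~\ref{lem:limit} and admissibility give
\[
[z_{[i,j]}]\ \subseteq\ [z_i]\,\Omega(e,T_k)\,t_k\ \subseteq\ [z_i]\,e\ =\ [z_i].\qedhere
\]
\end{proof}

All of this has a mirror image. Reverse the words, reverse the transitions of $\A$ (exchanging left and right limits), and replace each profile $(p,R,q)$ by $(q,R,p)$. Transporting the definitions along this symmetry yields \emph{reverse-admissible} tuples and their \emph{reverse values}. Lemma~\ref{lem:layered} then holds for reverse layered powers.

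\section{Layered Words Characterize Rational Languages of Scattered Words}\label{sec:main}

We first show that every product of limit length can be regrouped so that the two bounds of Lemma~\ref{lem:limit} coincide. We then read an admissible tuple off the regrouped product.

\subsection{A Ramsey-like Lemma}

\begin{lemma}\label{lem:ramsey}
Let $\alpha$ be a limit ordinal of cofinality $\kappa$, and let $(x_l)_{l<\alpha}$ be non-empty words. Then $\prod_{l<\alpha}x_l=x\prod_{i<\kappa}w_i$, where $x$ and each $w_i$ are products of the $x_l$ over non-empty bounded intervals of $\alpha$, and:
\begin{itemize}
\item[(i)] the $w_i$ with $i$ non-limit have a common type $e$;
\item[(ii)] $[w_{[i,j]}]=[w_i]$ for all $i\le j<\kappa$;
\item[(iii)] $\Lim=\Stat$ for the sequence $(w_i)_{i<\kappa}$.
\end{itemize}
\end{lemma}
\begin{proof}
Grouping the $x_l$ along a continuous cofinal sequence that starts at $0$, we may assume $\alpha=\kappa$. For $i<j<\kappa$, let $s(i,j)$ be the type of $\prod_{i\le l<j}x_l$. Say that $i$ and $i'$ \emph{merge} if $s(i,j)=s(i',j)$ for some $j>i,i'$. The equality then persists for all larger $j$, so merging is an equivalence relation. It has finitely many classes, since finitely many pairwise non-merging indices give distinct types $s(\cdot,j)$ at any $j$ above them.

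Choose representatives $r_1,\dots,r_h$ of the classes. Color each $j$ above them by its class and by the tuple $(s(r_1,j),\dots,s(r_h,j))$, and let $H$ be an unbounded set of one color. For each $i$, the type $s(i,j)$ then takes a constant value $\tau(i)$ for all large enough $j\in H$. This value depends only on the class of $i$, so $\tau$ takes a constant value $e$ on $H$.

If $\kappa>\omega$, use (F2) to choose a club $D$ that avoids every non-stationary fiber of $\tau$. If $\kappa=\omega$, let $D=\omega$. Define a continuous, strictly increasing sequence $(d_i)_{i<\kappa}$ as follows. Take $d_0\in H$, and take suprema at limits. Choose $d_{i+1}\in H$ so large that $D$ meets the interval $(d_i,d_{i+1})$ and that $s(d_l,d_{i+1})=\tau(d_l)$ for all $l\le i$. As $\kappa$ is regular, the sequence stays below $\kappa$, and it is cofinal. Put
\[
x=\prod_{l<d_0}x_l\qquad\text{and}\qquad w_i=\prod_{d_i\le l<d_{i+1}}x_l.
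\]
By continuity, no $x_l$ is omitted. We have $[w_{[i,j]}]=s(d_i,d_{j+1})=\tau(d_i)$ for all $i\le j$, which gives (i) and (ii).

For (iii), let $\delta<\kappa$ be a limit, so that $\kappa>\omega$. Then $d_\delta\in D$, so $\tau$ takes the value $\tau(d_\delta)=[w_\delta]$ on a stationary set. By (F2), the limit ordinals $\gamma$ with $d_\gamma=\gamma$ form a club, and on this club $[w_\gamma]=\tau(\gamma)$. Hence $[w_\delta]\in\Stat$.
\end{proof}

\subsection{Application to Layered Words}

Let $M$ be the least set of types that contains the types of the letters and is closed under products, values of admissible tuples, and reverse values of reverse-admissible tuples. There are finitely many such tuples, and all conditions involved are finite. Hence $M$ can be computed from $\A$.

\begin{theorem}\label{thm:types}
The set $M$ is the set of types of non-empty scattered words, and also the set of types of non-empty layered words. In particular, every scattered word is equivalent to a layered word.
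\end{theorem}
\begin{proof}
By Lemma~\ref{lem:layered} and its mirror image, each element of $M$ is the type of a non-empty layered word. It remains to show that the type of each non-empty scattered word lies in $M$. By Theorem~\ref{thm:hausdorff} and symmetry, and after discarding empty blocks, it suffices to prove the following: if $\alpha\ge1$ and the words $(x_l)_{l<\alpha}$ are non-empty with types in $M$, then the type of their product is in $M$.

We use induction on $\alpha$. The case $\alpha=1$ is trivial, and the successor step is closure under products. Let $\alpha$ be a limit, and apply Lemma~\ref{lem:ramsey}. A bounded interval of $\alpha$ has order type less than $\alpha$, so $[x]$ and all the $[w_i]$ are in $M$.

List the elements of $\Lim$ as $t_0,\dots,t_{n-1}$, in the order of their first occurrences $\delta_0<\dots<\delta_{n-1}$ at limit indices. By (i) and (ii),
\[
ee=[w_0w_1]=e\qquad\text{and}\qquad t_ke=[w_{\delta_k}w_{\delta_k+1}]=t_k.
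\]
The sequence $(w_i)_{i<\delta_k}$ is $e$-uniform, and the types at its limit indices form exactly $T_k$. The first inclusion of Lemma~\ref{lem:limit} thus gives
\[
\Omega(e,T_k)\,t_k\ \subseteq\ \Bigl[\prod_{i<\delta_k}w_i\Bigr]\,[w_{\delta_k}]\ =\ [w_{[0,\delta_k]}]\ =\ e.
\]
So $(e;t_0,\dots,t_{n-1})$ is admissible, and $\Omega(e,T_n)\in M$. By (iii) and Lemma~\ref{lem:limit}, the type of $\prod_{l<\alpha}x_l$ is $[x]\,\Omega(e,T_n)$, which is in $M$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\A_1$ and $\A_2$ be automata. If $\A_2$ accepts every layered word that $\A_1$ accepts, then $L(\A_1)\subseteq L(\A_2)$. In particular, automata that accept the same layered words accept the same scattered words. Moreover, inclusion and equality of rational languages of scattered words are decidable.
\end{theorem}
\begin{proof}
Take types in the disjoint union of $\A_1$ and $\A_2$. A word is accepted by $\A_i$ exactly when its type is \emph{$i$-accepting}, meaning that it contains a profile from an initial to a final state of $\A_i$. By Theorem~\ref{thm:types}, if $L(\A_1)\setminus L(\A_2)$ contains a word, it contains a layered word of the same type. To decide inclusion, compute $M$, add the type of the empty word, and check that each $1$-accepting type in this set is $2$-accepting.
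\end{proof}

\begin{remark}
For a countable word, every application of Lemma~\ref{lem:ramsey} has $\kappa=\omega$, and hence $n=0$. The equivalent layered word then uses only concatenation and the powers $\pm\omega$. This recovers the statement of~\cite{BrCl} for countable scattered words. By Theorem~\ref{thm:false}, it fails at the first uncountable ordinal.
\end{remark}

\section{Conclusion and Further Work}

Constructible words do not characterize rational languages of scattered words, because an automaton can test whether a letter occurs throughout a club. Layered words do, and the range of cardinalities that they use cannot be reduced.

The set $M$ is the outcome of a finite computation, so the equivalence of two given automata on scattered words is always settled by ZFC. This contrasts with the full monadic theory of $\omega_2$, which depends on the model of set theory, assuming the consistency of a weakly compact cardinal~\cite{GMS}. We have not tried to optimize the decision procedure, and we leave open the exact complexity of the problem. We also leave open whether adding shuffle operators to layered words gives a characterization over all linear orderings.

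\end{document}
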